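\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\size}{size}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\ba}{{\boldsymbol a}}
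\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Localization for multi-particle continuous Anderson Hamiltonians in an energy interval independent of the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Anderson and dynamical localization for the $N$-particle continuous Anderson Hamiltonian, with a repulsive interaction of finite range or exponential decay, in an interval at the bottom of the spectrum that does not depend on $N$. The eigenfunctions decay exponentially at a rate independent of $N$. Eigenfunction correlators decay exponentially in the symmetrized distance, and obey a sub-exponential bound that is uniform in $N$ beyond a length polynomial in $N$. For repulsive interactions with any power decay, including the Coulomb interaction, we prove pure point spectrum and sub-exponential dynamical localization for every $N$, in an interval that depends on $N$. No covering condition is needed, and the single site distribution is only assumed to be H\"older continuous.
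\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} Primary 82B44; Secondary 47B80, 81Q10, 81V70.

\medskip
\noindent\textbf{Keywords.} Multi-particle localization, multiscale analysis, symmetrized distance, Wegner estimates, Coulomb interaction.

\tableofcontents

\section*{Introduction}

An $N$-particle Anderson Hamiltonian describes $N$ quantum particles that interact with each other and feel the same random potential.

On the lattice, multi-particle localization is due to Chulaevsky and Suhov \cite{CS} and to Aizenman and Warzel \cite{AW1}. In the continuum it was obtained by Chulaevsky, Boutet de Monvel and Suhov \cite{CBS}. Klein and Nguyen \cite{KN} adapted the bootstrap multiscale analysis of Germinet and Klein \cite{GK} to this setting. For a bounded repulsive interaction of finite range, and without a covering condition, they showed that for each $N$ there is an interval $[0,E_N)$ of Anderson localization in which eigenfunction correlators decay sub-exponentially in the Hausdorff distance. Assuming a covering condition, Fauser and Warzel \cite{FW} proved exponential decay in the Hausdorff distance for exponentially decaying interactions. They also treated interactions decaying like $\abs{y}^{-\kappa}$, provided $N<(\kappa+8d)/(48d)$.

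These results have three limitations. First, the localization regime (the disorder, the strength of the interaction, or the energy interval) is chosen after $N$ is fixed. Statements uniform in $N$ are known for the random XXZ chain \cite{BW,EKS,EK}, but there the interaction is attractive and the energy bounds the number of clusters. Second, the Hausdorff distance does not distinguish the configurations $(a,a,b)$ and $(a,b,b)$, so the bounds allow a particle to move between two occupied regions however far apart they are \cite{AW2}. In the continuum, Chulaevsky \cite{C1,C2} excluded such transfers, with a stretched exponential bound, when the single site potentials add up to a constant and the single site density is smooth and positive; see also \cite{BM} for the lattice. Third, the Coulomb interaction is not covered, a problem raised in \cite{AW2}.

In this article we remove the first two limitations for short range repulsive interactions, which include those of \cite{KN}. We remove the last two for repulsive interactions with any power decay.

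The results are stated in Section~\ref{secmain}: Theorem~\ref{thmSR} treats short range interactions and Theorem~\ref{thmLR} treats power decay. Section~\ref{secWeg} contains the Wegner estimates, Section~\ref{sectool} some standard tools, and Section~\ref{secinit} the initial estimate. The multiscale analyses are performed in Section~\ref{secMSA}, and localization is derived from them in Section~\ref{secloc}.

The proofs in \cite{CS,AW1,CBS,KN,FW} are inductions on $N$. To obtain a uniform interval we use an induction on the scale alone, and let the number of particles grow as a small power of the scale. A cluster of many particles with small total energy contains a particle of very small energy, so it is controlled by Lifshitz tails. The other clusters are controlled by the previous scale. The main point is an induction step whose losses are only polynomial in $N$ (Proposition~\ref{step}). Exponential probability estimates then follow, in the same interval, from a rescaling inequality modeled on \cite{AW1,FW}. There we use the comparison operators of \cite{BNSS} and resampling as in \cite{AENSS}.

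Decay in the symmetrized distance requires a new two-volume Wegner estimate (Theorem~\ref{Weg2}). We start from Chulaevsky's observation \cite{C1} that adding a constant to the potential in a region moves an eigenvalue in proportion to the number of particles there. For a general single site potential one can only add a periodic function. We show in Appendix~\ref{app} that low energy eigenfunctions average periodic functions, with an error that is uniform in $N$ and in the interaction. Concavity of sums of eigenvalues replaces smoothness of the single site density.

\section{Main definitions and results}\label{secmain}

Points of $\R^{nd}$ are written $\x=(x_1,\dots,x_n)$ with $x_i\in\R^d$. All distances refer to the maximum norm $\norm{\cdot}$, and $\diam\x=\max_{i,j}\norm{x_i-x_j}$. The \emph{cell} of $\x\in\Z^{nd}$ is the unit cube centered at $\x$, and $\chi_\x$ is its characteristic function. The \emph{symmetrized distance} is
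\[
d_S(\x,\y)=\min_{\pi}\max_i\norm{x_i-y_{\pi(i)}},
\]
where $\pi$ runs over all permutations. It dominates the Hausdorff distance.

\begin{definition}\label{model}
The $n$-particle Anderson Hamiltonian is the operator on $L^2(\R^{nd})$ given by the form sum
\[
H^{(n)}=-\Delta+\sum_{k\in\Z^d}\omega_k\theta_k+U,
\]
where $\theta_k(\x)=\sum_{i}u(x_i-k)$, $U(\x)=\sum_{i<j}\widetilde U(x_i-x_j)$, and:
\begin{enumerate}[(i)]
\item The $\omega_k$ are independent with common distribution $\mu$, $0\in\supp\mu\subset[0,M]$, and for some $\alpha\in(0,1]$,
\begin{equation}\label{holder}
\mu([a,a+t])\le C_\mu t^\alpha\quad\text{for all } a\in\R,\ t>0.
\end{equation}
\item $u$ is measurable and $u_-\one_{\{\norm{x}<\delta_-/2\}}\le u\le\one_{\{\norm{x}<\delta_+/2\}}$, with $u_-,\delta_\pm>0$.
\item $\widetilde U\ge0$ is even and locally integrable.
\end{enumerate}
The interaction is \emph{short range} if, for some $r_0>0$, we have $\widetilde U(y)\le e^{-\norm{y}/r_0}$ for $\norm{y}>r_0$. It has \emph{power decay} if, for some $r_0,\kappa>0$, we have $\widetilde U(y)\le\norm{y}^{-\kappa}$ for $\norm{y}>r_0$.
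\end{definition}

Finite range interactions are short range, and for $d\ge2$ every positive multiple of $\abs{y}^{-1}$ has power decay. In both cases $\sigma(H^{(n)})=[0,\infty)$ almost surely, by the Weyl sequence argument of \cite[Proposition~A.1]{KN}.

Fix $\nu\ge0$, which may depend on $N$, and let $T_N$ be multiplication by $\scal{\x}^\nu=(1+\norm{\x}^2)^{\nu/2}$ on $L^2(\R^{Nd})$. For $\x,\y\in\Z^{Nd}$ we set
\[
Q_N(\x,\y;E)=\sup_{\abs{g}\le1}\norm{\chi_\x\, g(H^{(N)})\one_{[0,E)}(H^{(N)})\,\chi_\y},
\]
where $g$ runs over Borel functions.

\begin{theorem}\label{thmSR}
Let the interaction be short range. There exist $E_*>0$ and $\gamma>0$, depending only on $d,u,M,C_\mu,\alpha,r_0$, such that for every $N\in\N$ the following holds with some $c_N>0$.
\begin{enumerate}[(i)]
\item Almost surely:
\begin{enumerate}[(a)]
\item \emph{(Anderson localization)} $H^{(N)}$ has pure point spectrum in $[0,E_*)$. If $H^{(N)}\psi=E\psi$ with $E<E_*$, then
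\[
\norm{\chi_\x\psi}\le C_{\omega,N,E}\norm{T_N^{-1}\psi}\,e^{-\gamma\norm{\x}}\quad\text{for all }\x\in\Z^{Nd}.
\]
\item \emph{(Finite multiplicity)} Every eigenvalue in $[0,E_*)$ has finite multiplicity.
\item \emph{(Decay of eigenfunction correlations)} If $\phi,\psi$ are eigenfunctions with the same eigenvalue in $[0,E_*)$, then for all $\x,\y\in\Z^{Nd}$,
\[
\norm{\chi_\x\phi}\norm{\chi_\y\psi}\le C_{\omega,N}\norm{T_N^{-1}\phi}\norm{T_N^{-1}\psi}\scal{\x}^{2\nu+1}e^{-c_Nd_S(\x,\y)}.
\]
\end{enumerate}
\item \emph{(Exponential dynamical localization)} For all $\x,\y\in\Z^{Nd}$,
\[
\E\,Q_N(\x,\y;E_*)\le C_Ne^{-c_Nd_S(\x,\y)}.
\]
\item \emph{(Uniform dynamical localization)} For every $\zeta\in(0,1)$ there is $A_\zeta$, independent of $N$, such that
\[
\E\,Q_N(\x,\y;E_*)\le e^{-d_S(\x,\y)^\zeta}\quad\text{if}\quad d_S(\x,\y)\ge(2N)^{A_\zeta}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmLR}
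Let the interaction have power decay. For every $N\in\N$ there exist $E_N>0$ and $\zeta_N>0$ such that parts (i) and (ii) of Theorem~\ref{thmSR} hold on $[0,E_N)$ with the following changes: $c_Nd_S(\x,\y)$ is replaced by $d_S(\x,\y)^{\zeta_N}$, and $\gamma\norm{\x}$ is replaced by $\norm{\x}^\beta$ for any $\beta\in(0,1)$, with a constant depending on $\beta$.
\end{theorem}

\begin{remarks}
(i) Both theorems pass to bosons and fermions by restriction. In the short range case $\bigoplus_NH^{(N)}$, and hence the Hamiltonian on the bosonic or fermionic Fock space, almost surely has pure point spectrum in $[0,E_*)$.

\noindent(ii) The bound $E_*$ is on the total energy, so Theorem~\ref{thmSR} is not a statement about positive density.

\noindent(iii) We do not prove that $c_N$ can be chosen independent of $N$. For power decay we prove neither a uniform interval nor exponential decay.
\end{remarks}

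The theorems are derived from finite volume estimates at fixed energy. We use the following notation.
\begin{enumerate}[(i)]
\item A one-particle rectangle is a product of $d$ bounded open intervals with endpoints in $\Z+\frac12$. An $n$-particle rectangle is a product $\La=\La_1\times\dots\times\La_n$ of one-particle rectangles, called its faces. Its size is the length of its longest edge, and $\widehat\La=\La\cap\Z^{nd}$.
\item For a lattice point $\x$ and an integer $r\ge0$, the box $B_r(\x)$ is the rectangle $\{\y:\norm{\y-\x}<r+\frac12\}$.
\item $H_\La$ is the Dirichlet restriction of $H=H^{(n)}$ to $\La$, and $R_\La(E)=(H_\La-E)^{-1}$. Norms of expressions containing a resolvent are infinite when $E$ is in the spectrum. We set
\[
G_{\x,r}(E)=\max_{\y\in\Z^{nd},\ \norm{\y-\x}=r}\norm{\chi_\x R_{B_r(\x)}(E)\chi_\y}.
\]
\item For $X\subset\R^d$ let $S(X)=\{k\in\Z^d:\dist(k,X)<\delta_+/2\}$. The operator $H_\La$ depends only on the variables in $S(\La)=\bigcup_iS(\La_i)$.
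\end{enumerate}

\begin{definition}
A rectangle $\La$ is \emph{$(m,D,E)$-regular} if
\[
\norm{\chi_\ba R_\La(E)\chi_\bb}\le e^{D-m\norm{\ba-\bb}}\quad\text{for all }\ba,\bb\in\widehat\La .
\]
\end{definition}

We will need random fields slightly more general than the one in Definition~\ref{model}. A field $(\omega_k)$ is \emph{admissible} if the $\omega_k$ are independent, take values in $[0,2M]$, and each one either has a distribution obeying \eqref{holder} or is identically equal to $M$. Sites of the first kind are called \emph{active}.

\begin{theorem}[Uniform multiscale analysis]\label{thmMSA}
Let the interaction be short range. There exist $E_*,m>0$ with the following property. For every $\zeta\in(0,1)$ there are $\eps>0$ and $L_\zeta$ such that, for all $L\ge L_\zeta$, all $n\le L^\eps$, all $n$-particle rectangles $\La$ of size at most $L$, all $E\le E_*$, and all admissible fields,
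\[
\P\{\La\text{ is not }(m,L^{1-\eps},E)\text{-regular}\}\le e^{-L^\zeta}.
\]
\end{theorem}

\begin{theorem}\label{thmEXP}
Let the interaction be short range, and let $E_*$ be as in Theorem~\ref{thmMSA}. For every $N$ there are $c>0$ and $r_N$ such that, for all $r\ge r_N$, $\x\in\Z^{Nd}$, $E\le E_*$, and all admissible fields,
\[
\P\{G_{\x,r}(E)>e^{-cr}\}\le e^{-cr}.
\]
\end{theorem}

\begin{theorem}\label{thmPOW}
Let the interaction have power decay. For every $N$ there is $E_N>0$ with the following property. For every $\beta\in(0,1)$ there are $\zeta>0$ and $r_{N,\beta}$ such that, for all $r\ge r_{N,\beta}$, $\x\in\Z^{Nd}$ and $E\le E_N$,
\[
\P\{G_{\x,r}(E)>e^{-r^\beta}\}\le e^{-r^\zeta}.
\]
\end{theorem}

\textbf{Unless stated otherwise, constants $C,c>0$ depend only on the parameters in Definition~\ref{model}, and not on the number of particles.}

\section{Wegner estimates}\label{secWeg}

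Let $W=\sum_{k\in\Z^d}u(\cdot-k)$, a bounded periodic function with mean $\bar u=\int u>0$. There is $e_0\in(0,1]$ such that
\begin{equation}\label{cell}
\int_{B_0(0)}\bigl(\abs{\nabla f}^2+Mu\abs{f}^2\bigr)\ge e_0\int_{B_0(0)}\abs{f}^2\quad\text{for all } f\in H^1(B_0(0)),
\end{equation}
since the lowest Neumann eigenvalue of $-\Delta+Mu$ on the one-particle cell is positive. Summing over cells gives $-\Delta+MW\ge e_0$. Comparison with the Dirichlet Laplacian shows that, for an $n$-particle rectangle $\La$ of size at most $L$,
\begin{equation}\label{count}
H_\La\text{ has at most }L^{nd}\text{ eigenvalues in }(-\infty,2],
\end{equation}
counted with multiplicity. For $S\subset\Z^d$ we write $\theta_S=\sum_{k\in S}\theta_k$. We denote by $\P_S$ the probability with respect to the variables in $S$, the others being fixed.

\subsection{One-volume estimates}

We use a version of Stollmann's lemma \cite{S}, together with a convexity argument in the spirit of \cite{BLS}.

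\begin{lemma}\label{stoll}
Let $S$ be a finite set of active sites, and let $\cN\colon[0,\infty)^S\to\{0,\dots,K\}$ be nonincreasing in each variable. Then for $t>0$,
\[
\P_S\{\cN(\omega)>\cN(\omega+t\one_S)\}\le C_\mu K\abs{S}t^\alpha .
\]
\end{lemma}

\begin{proof}
Shift the variables one at a time. As a function of one variable $\cN$ has at most $K$ jumps. The shift changes its value only if that variable lies in $[b-t,b]$ for a jump point $b$.
\end{proof}

\begin{theorem}\label{Weg1}
Consider an admissible field, $E\le e_0/4$ and $\eps>0$. The following holds, also if $U$ is replaced by any nonnegative locally integrable potential.
\begin{enumerate}[(i)]
\item If $\La$ is an $n$-particle rectangle of size at most $L$, then for each $i$,
\[
\P_{S(\La_i)}\{\norm{R_\La(E)}\ge\eps^{-1}\}\le CL^{(n+1)d}\eps^\alpha .
\]
\item Suppose the set $A$ of active sites is finite, and let $R=(H^{(n)}-E)^{-1}$ on $L^2(\R^{nd})$. Then $\P\{\norm{R}\ge\eps^{-1}\}\le C(1+\abs{A})^{n+1}\eps^\alpha$. Moreover, for $j,j'\in A$,
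\[
\P_{\{j,j'\}}\{E\notin\sigma(H^{(n)}),\ \norm{\theta_j^{1/2}R\,\theta_{j'}^{1/2}}\ge\eps^{-1}\}\le C_n\abs{A}^n\eps^\alpha .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume $\tau=5\eps/e_0\le1$. Let $S$ be the set of active sites in $S(\La_i)$. In $H_\La+M\theta_S$ the $i$-th particle feels a potential at least $MW$, so this operator is at least $e_0$. Hence
\[
H_\La+\tau M\theta_S\ge(1-\tau)H_\La+\tau e_0 .
\]
If the $a$-th eigenvalue of $H_\La$ is within $\eps$ of $E$, then it is at most $e_0/2$. The $a$-th eigenvalue of $H_\La+\tau M\theta_S$ is then at least $E-\eps+\tau e_0/2>E+\eps$. Now apply Lemma~\ref{stoll} and \eqref{count} to the number of eigenvalues in $(-\infty,E+\eps]$.

(ii) Let $\Pi$ be the orthogonal projection in $L^2(\R^d)$ onto the span of $\{\chi_k\}_{k\in A}$. Using the Poincar\'e inequality on the active cells and \eqref{cell} on the others, we get $H^{(1)}\ge e_0(1-\Pi)$. Thus $H\ge e_0(1-\Pi^{\otimes n})$, and the spectrum of $H$ below $e_0$ consists of at most $\abs{A}^n$ eigenvalues. The first estimate follows as in (i), with $S=A$.

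For the second, let $\theta=\theta_{\{j,j'\}}$. We may assume $\eps\norm{\theta}_\infty\le e_0/4$. On the event in question, the self-adjoint operator $\theta^{1/2}R\theta^{1/2}$ has a point $-1/\tau$ in its spectrum with $\abs{\tau}\le\eps$. By the Birman--Schwinger principle $E$ is an eigenvalue of $H+\tau\theta$, say the $a$-th one.

The $a$-th eigenvalue of $H+2\eps\theta$ must exceed $E$. Otherwise the $a$-th eigenvalue of $H+t\theta$ would equal $E$ for all $t\in[\eps,2\eps]$. The Feynman--Hellmann formula would then give an eigenfunction with $\theta\psi=0$, and so $E\in\sigma(H)$. Therefore $H-\eps\theta$ has more eigenvalues in $(-\infty,E]$ than $H+2\eps\theta$, and Lemma~\ref{stoll} applies with $t=3\eps$ and $K=\abs{A}^n$.
\end{proof}

\subsection{A two-volume estimate in the symmetrized distance}

Here the field is the one in Definition~\ref{model}. No decay of $\widetilde U$ is needed.

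\begin{theorem}\label{Weg2}
There is $e_1\in(0,e_0/2]$, independent of $n$ and $\widetilde U$, with the following property. Let $r\in\N$, $L=2r+1$, and $\x,\y\in\Z^{nd}$ with $d_S(\x,\y)>L+\delta_+$. Then for all $\eps>0$,
\[
\P\bigl\{\dist\bigl(\sigma(H_{B_r(\x)})\cap[0,e_1],\ \sigma(H_{B_r(\y)})\cap[0,e_1]\bigr)\le\eps\bigr\}\le CL^{10nd}\eps^\alpha .
\]
\end{theorem}

\begin{proof}
The bipartite graph joining $i$ to $j$ when $\norm{x_i-y_j}\le L+\delta_+$ has no perfect matching. By Hall's theorem, there is a set $I$ of indices $i$ whose set $I'$ of neighbors satisfies $\abs{I'}<\abs{I}$. Let $S=\bigcup_{i\in I}S(B_r(x_i))$, so that $\abs{S}\le CnL^d$. Then
\[
\theta_S(\z)\ge\sum_{i\in I}W(z_i)\ \text{ on }B_r(\x),\qquad
\theta_S(\z)\le\sum_{j\in I'}W(z_j)\ \text{ on }B_r(\y).
\]
Let $e_1=\min\{e_0/2,\bar u/(4C_*)\}$, with $C_*$ from Theorem~\ref{thmAV}. Suppose $\psi$ and $\widetilde\psi$ are normalized eigenfunctions of $H_{B_r(\x)}$ and $H_{B_r(\y)}$ with eigenvalues in $[0,e_1]$. That theorem gives $\scal{\psi,\theta_S\psi}-\scal{\widetilde\psi,\theta_S\widetilde\psi}\ge\bar u/2$. Hence
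\begin{equation}\label{slope}
\scal{\psi,\theta_k\psi}-\scal{\widetilde\psi,\theta_k\widetilde\psi}\ge\delta:=\frac{\bar u}{2\abs{S}}\quad\text{for some }k\in S .
\end{equation}

Let $\lambda_a$ and $\widetilde\lambda_b$ be the ordered eigenvalues of the two operators. By \eqref{count}, only $a,b\le K=L^{nd}$ are relevant. As functions of a single variable $\omega_k$, the eigenvalues are given by analytic branches, and distinct branches meet at countably many points. Since $\mu$ has no atoms, almost surely $\partial_k\lambda_a=\scal{\psi,\theta_k\psi}$ for all $k$, all $a$, and every corresponding normalized eigenfunction. The same holds for $\widetilde\lambda_b$. So, up to a null set, the event in the theorem implies
\begin{equation}\label{trans}
\abs{\lambda_a-\widetilde\lambda_b}\le\eps\quad\text{and}\quad\partial_k(\lambda_a-\widetilde\lambda_b)\ge\delta
\end{equation}
for some $a,b\le K$ and $k\in S$.

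Fix $a,b,k$ and all variables except $\omega_k$. The sum of the lowest $a$ eigenvalues is a concave function of $\omega_k$ with slope in $[0,Kn]$. Therefore $f=\lambda_a-\widetilde\lambda_b$ equals $f_1-f_2$, where $f_1,f_2$ are concave with slopes in $[0,2Kn]$. The sum of their right derivatives is monotone. We can thus split $[0,M]$ into at most $1+8Kn/\delta$ intervals, on each of which the right derivative $f'$ oscillates by at most $\delta/2$.

If such an interval contains a point satisfying \eqref{trans}, then $f'\ge\delta/2$ throughout it. Its intersection with $\{\abs{f}\le\eps\}$ is then an interval of length at most $4\eps/\delta$. The probability in the theorem is consequently at most
\[
\abs{S}K^2(1+8Kn/\delta)\,C_\mu(4\eps/\delta)^\alpha\le Cn^4L^{3d+3nd}\eps^\alpha\le CL^{10nd}\eps^\alpha.\qedhere
\]
\end{proof}

\section{Toolkit for the multiscale analysis}\label{sectool}

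\subsection{Deterministic estimates}

The next two lemmas are standard. We include the arguments to exhibit the dependence on the dimension $nd$. In both, a \emph{domain} is an $n$-particle rectangle or $\R^{nd}$. The operators are Dirichlet Schr\"odinger operators with nonnegative locally integrable potentials.

\begin{lemma}[Combes--Thomas estimate]\label{CT}
If $H\ge E+g$ with $g>0$, then for all measurable sets $X,Y$,
\[
\norm{\one_X(H-E)^{-1}\one_Y}\le\tfrac2g\,e^{-\sqrt{g/2}\,\dist(X,Y)}.
\]
\end{lemma}

\begin{proof}
Let $f=\sqrt{g/2}\,\min\{\dist(\cdot,Y),\dist(X,Y)\}$. The real part of the form of $e^f(H-E)e^{-f}$ is $H-E-\abs{\nabla f}^2\ge g/2$. So $\norm{e^f(H-E)^{-1}e^{-f}}\le2/g$.
\end{proof}

\begin{lemma}\label{GRI}
There is a constant $C_0$ with the following property. Let $H,H'$ be operators on domains $\Omega,\Omega'$, whose potentials agree on a rectangle $\La\subset\Omega\cap\Omega'$ of size at most $L$, with $L\ge2$. Let $\partial\La$ be the set of points of $\widehat\La$ at distance one from a lattice point of $(\Omega\cup\Omega')\setminus\La$. Suppose $E\le1$, $E\notin\sigma(H')$, and $(H-E)\psi$ vanishes on $\La$. Then for $\x\in\widehat\La\setminus\partial\La$,
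\[
\norm{\chi_\x\psi}\le L^{C_0n}\max\norm{\chi_\x(H'-E)^{-1}\chi_\y}\norm{\chi_\z\psi},
\]
where the maximum is over $\y\in\partial\La$ and $\z\in\widehat\La$ with $\norm{\y-\z}\le1$.
\end{lemma}

Unless we say otherwise, the lemma is applied with $\Omega'=\La$ and $H'=H_\La$.

\begin{proof}
Choose a smooth cutoff $\eta$ on $\La$ that equals one on the cells of $\widehat\La\setminus\partial\La$, and vanishes within distance $\frac12$ of every side of $\La$ that is not part of the boundary of both domains. A product of one-dimensional cutoffs gives $\abs{\nabla\eta}^2+\abs{\Delta\eta}\le Cn$. We have
\[
\chi_\x\psi=-\chi_\x(H'-E)^{-1}\bigl(2\nabla\eta\cdot\nabla\psi+(\Delta\eta)\psi\bigr),
\]
and the function in parentheses is supported in the at most $L^{nd}$ cells of $\partial\La$.

If $\xi$ is a cutoff vanishing near the same sides, testing the equation against $\xi^2\psi$ gives $\norm{\xi\nabla\psi}^2\le4\norm{\psi\nabla\xi}^2+2\norm{\xi\psi}^2$. So on the cell of $\y$ the function in parentheses has norm at most $Cn3^{nd}\max_\z\norm{\chi_\z\psi}$, with $\z$ as in the statement.
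\end{proof}

\subsection{Decoupled rectangles}

Suppose the particles of a rectangle $\La$ are partitioned into groups. Let $H_\La^\circ$ be obtained from $H_\La$ by deleting the interaction between different groups, and define $R_\La^\circ$ and $G^\circ_{\x,r}$ accordingly. For each group $\cC$, with $\La_\cC=\prod_{i\in\cC}\La_i$, we have
\[
H_\La^\circ=H_{\La_\cC}\otimes1+1\otimes H'_\cC .
\]
Here $H'_\cC\ge0$ acts on the remaining particles and obeys \eqref{count}; we set $H'_\cC=0$ if there are none. The resolvent is a direct sum over the eigenspaces of $H'_\cC$, so
\begin{equation}\label{tensor}
\norm{\chi_\ba R^\circ_\La(E)\chi_\bb}\le\sup_{\lambda\in\sigma(H'_\cC)}\norm{\chi_{\ba_\cC}R_{\La_\cC}(E-\lambda)\chi_{\bb_\cC}} .
\end{equation}

We call $\x\in\Z^{Nd}$ \emph{$t$-split} if its particles form two nonempty groups at distance at least $t$ from each other. If $\x$ is not $t$-split, then $\diam\x\le(N-1)t$. The following is the usual estimate for partially interactive boxes (cf.\ \cite{CS,KN}).

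\begin{lemma}\label{PI}
Let $r$ be large, $E_0\le1$ and $a\ge e^{-r/2}$. Suppose $\P\{G_{\z,r}(E)>a\}\le q$ for all $E\le E_0$ and all configurations $\z$ of fewer than $N$ particles. If $\x\in\Z^{Nd}$ is $4r$-split and its two groups are decoupled, then
\[
\P\{G^\circ_{\x,r}(E)>a\}\le2(2r+1)^{Nd}q\quad\text{for all }E\le E_0 .
\]
\end{lemma}

\begin{proof}
If $\norm{\y-\x}=r$, then $\norm{\y_\cC-\x_\cC}=r$ for one of the groups $\cC$, and we use \eqref{tensor}. Eigenvalues $\lambda>2$ contribute at most $e^{-r/2}$, by Lemma~\ref{CT}. There are at most $(2r+1)^{Nd}$ others, and they are independent of $H_{B_r(\x_\cC)}$.
\end{proof}

\section{The initial step for the multiscale analysis}\label{secinit}

The only input needed is a weak form of the one-particle Lifshitz tail estimate.

\begin{lemma}\label{Lif}
For every admissible field, every one-particle rectangle $\La$ of size at most $L$, and every $E>0$,
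\[
\P\{\inf\sigma(H_\La)\le E\}\le2L^de^{-c/\sqrt E}.
\]
\end{lemma}

\begin{proof}
Choose $a\in(0,M)$ with $C_\mu a^\alpha\le\frac14$, and tile $\R^d$ by cubes made of $K^d$ cells. Consider one such cube $Q$. By Hoeffding's inequality, outside an event of probability $e^{-K^d/8}$ at least half of its sites have $\omega_k>a$. In that case the potential is at least $au_-$ on a set $X\subset Q$ with $\abs{X}\ge c\abs{Q}$, and the Poincar\'e inequality gives
\[
\int_Q\abs{f}^2\le CK^2\int_Q\abs{\nabla f}^2+C\int_X\abs{f}^2 .
\]
At most $L^d$ cubes meet $\La$. Hence $H_\La\ge c_0K^{-2}$ outside an event of probability $L^de^{-K/8}$. Take the largest $K\in\N$ with $c_0K^{-2}>E$. If there is none, the claim is trivial for small $c$.
\end{proof}

\section{The multi-particle multiscale analysis}\label{secMSA}

\textbf{In Subsections~\ref{secstep}--\ref{secexp} the interaction is short range.}

Given $E_*\in(0,e_0/4]$, set $m_*=\sqrt{E_*/2}$ and $D_*=1+\log(2/E_*)$. By Lemma~\ref{CT},
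\begin{equation}\label{gap}
H_\La\ge E+E_*\quad\Longrightarrow\quad\La\text{ is }(m_*,D_*,E)\text{-regular}.
\end{equation}
We denote by $\cP(n,\ell,m,D,p)$ the following statement: for all admissible fields, all $E\le E_*$, and all rectangles $\La$ with at most $n$ particles and size at most $\ell$,
\[
\P\{\La\text{ is not }(m,D,E)\text{-regular}\}\le e^{-p}.
\]
It is vacuously true for $n=0$.

\subsection{The induction step}\label{secstep}

\begin{proposition}\label{step}
There is a constant $C_1$, independent of $E_*$, with the following property. Let $N,J\ge1$ and $0\le n\le N$ be integers, and let $2\le\ell\le L$, $0<m\le m_*$ and $D\ge D_*$. Assume $\cP(n,\ell,m,D,p)$ and
\begin{equation}\label{hyp1}
\min\{D,p\}\ge C_1N\log L,\qquad C_1ND\le m\ell .
\end{equation}
If $n=N$, set $q=e^{-p/2}$. If $n<N$, set $q=e^{-1}$ and assume also
\begin{equation}\label{hyp2}
(n+1)/E_*\ge C_1(\log L)^2 .
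\end{equation}
Then $\cP(N,L,m',D',p')$ holds with
\[
m'=m-16ND/\ell,\qquad D'=50JN^3\ell,\qquad e^{-p'}=q^J+e^{-\alpha D/2}.
\]
\end{proposition}

\begin{proof}
Fix $E\le E_*$ and a rectangle $\Omega$ with at most $N$ particles and size at most $L$. By \eqref{hyp1} we have $\ell\ge C_1N$. Set $T=12N^2\ell$ and $r=\lfloor(\ell-1)/2\rfloor$.

\smallskip
\emph{Step 1: Adapted rectangles.}
A \emph{family} is a finite collection $\cF$ of one-particle rectangles at mutual distances greater than $3T$. We let $F$ be its union, and set
\[
w(\cF)=\sum_{Q\in\cF}(\size Q+3T),\qquad Q^t=\{z:\dist(z,Q)<t\}.
\]
An integer $t\in[2\ell,T]$ is a \emph{cut} for $\x\in\widehat\Omega$ if $\abs{\dist(x_i,F)-t}\ge2\ell$ for all $i$. Each particle excludes at most $4\ell+1$ integers. So every subinterval of $[2\ell,T]$ of length $5N\ell$ contains a cut.

Given $\x$ and a cut $t$, we define a rectangle $\La=\La(\x,t)\subset\Omega$.
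\begin{itemize}
\item If $\dist(x_i,Q)\le t-2\ell$ for some $Q\in\cF$, which is then unique, we call $i$ \emph{trapped} and set $\La_i=Q^t\cap\Omega_i$.
\item Otherwise $\dist(x_i,F)\ge t+2\ell$. We call $i$ \emph{free} and set $\La_i=B_r(x_i)\cap\Omega_i$.
\end{itemize}
Join two free particles if $\norm{x_i-x_j}\le2\ell$, and call the connected components \emph{clusters}. The faces of a cluster are at distance at least $\ell$ from $F$ and from all other faces. We define $H^\circ_\La$ by taking as groups the clusters and the set of all trapped particles. Then
\begin{equation}\label{small}
\norm{H_\La-H_\La^\circ}\le N^2e^{-\ell/r_0}.
\end{equation}

\emph{Step 2: A family without defects.}
To each family we associate labels of two kinds.
\begin{enumerate}[(a)]
\item Triples $(\x,t,\cC)$, where $t$ is a cut for $\x$ and $\cC$ is a cluster with $\abs{\cC}\le n$. Such a label is a \emph{defect} if $\La_\cC$ is not $(m,D,E-\lambda)$-regular for some $\lambda\in\sigma(H'_\cC)$.
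\item Only when $n<N$: pairs $(i,z)$ with $z\in\widehat\Omega_i$ and $\dist(z,F)\ge2\ell$. Such a label is a \emph{defect} if $\inf\sigma(H_{B_r(z)\cap\Omega_i})\le2E_*/(n+1)$.
\end{enumerate}

For a label of kind (a), condition on the variables outside $S(\La_\cC)$. This fixes $H'_\cC$ and the variables in $S(F)$. By \eqref{gap} only eigenvalues $\lambda<2E_*$ matter, so the conditional probability of a defect is at most $L^{Nd}e^{-p}$. There are at most $NTL^{Nd}\le L^{CN}$ such labels.

A defect of kind (b) is independent of the variables in $S(F)$. By Lemma~\ref{Lif} its probability is at most $2L^d\exp(-c\sqrt{(n+1)/(2E_*)})$, and there are at most $NL^d$ such labels. For $C_1$ large, \eqref{hyp1} and \eqref{hyp2} show that the sum of these bounds over all labels is at most $q$.

Each label determines a \emph{successor} $\cF'$ of $\cF$, in a nonrandom way. For kind (a), replace $Q$ by $Q^t$ whenever $Q$ traps a particle, and add the boxes $B_r(x_i)$ of all free particles. For kind (b), add $B_r(z)$. Then, following a fixed rule, repeatedly replace two members at distance at most $3T$ by the smallest rectangle containing both. Merging does not increase $w$, so
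\[
w(\cF')\le w(\cF)+4NT .
\]
Moreover $F'\supset F$, and the variables in $S(F')$ determine whether the label is a defect.

Start from the empty family, and consider sequences of $J$ labels in which each label belongs to the successor produced by the previous one. Condition successively and sum over all such sequences. We find that the probability that some sequence consists entirely of defects is at most $q^J$. Outside this event, passing to the successor of a defect for as long as possible leads to a family $\cF$ that has no defects and satisfies
\begin{equation}\label{weight}
w(\cF)\le4NTJ=48JN^3\ell .
\end{equation}

There are at most $L^{2Nd}$ rectangles $\La\subset\Omega$, and at most $N^N\le L^N$ partitions of the particles. By Theorem~\ref{Weg1}(i), outside an event of probability $L^{CN}e^{-\alpha D}\le e^{-\alpha D/2}$ we have
\begin{equation}\label{nonres}
\norm{R_\La^\circ(E)}\le e^D\quad\text{for all rectangles }\La\subset\Omega\text{ and all partitions.}
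\end{equation}
In particular $\norm{R_\Omega(E)}\le e^D$. We now fix $\omega$ and $\cF$ with these properties, and prove that $\Omega$ is $(m',D',E)$-regular.

\smallskip
\emph{Step 3: One move.}
Let $\La=\La(\x,t)$. Let $\rho(\ba,\bb)$ be the maximum of $\norm{a_i-b_i}$ over the free particles, with $\rho=0$ if there are none.

For every cluster $\cC$, the rectangle $\La_\cC$ is $(m,D,E-\lambda)$-regular for all $\lambda\in\sigma(H'_\cC)$. If $\abs{\cC}\le n$, this holds because there is no defect of kind (a). If $\abs{\cC}>n$, the absence of defects of kind (b) and $U\ge0$ give
\[
H_{\La_\cC}\ge\sum_{i\in\cC}\inf\sigma(H_{\La_i})\ge2E_*,
\]
and \eqref{gap} applies. Using \eqref{tensor}, or \eqref{nonres} if no particle is free, we get $\norm{\chi_\ba R^\circ_\La(E)\chi_\bb}\le e^{D-m\rho(\ba,\bb)}$. By \eqref{hyp1} we have $L^{Nd}N^2e^{D-\ell/r_0}\le\frac12$. Since $\rho$ obeys the triangle inequality, \eqref{small} and the Neumann series yield
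\begin{equation}\label{aniso}
\norm{\chi_\ba R_\La(E)\chi_\bb}\le2e^{D-m\rho(\ba,\bb)}\quad\text{for all }\ba,\bb\in\widehat\La .
\end{equation}

Now fix $\ba,\bb\in\widehat\Omega$ and a unit vector $g$. Set $\Psi(\x)=\norm{\chi_\x R_\Omega(E)\chi_\bb g}$, so that $\Psi\le e^D$. Suppose $\bb\notin\La(\x,t)$. Lemma~\ref{GRI} and \eqref{aniso} provide $\z\in\widehat\La$, within distance one of $\partial\La$, such that
\begin{equation}\label{move}
\Psi(\x)\le e^{2D-m\rho(\x,\z)}\Psi(\z).
\end{equation}
We call the passage from $\x$ to $\z$ a \emph{move} of length $\rho(\x,\z)$. It is \emph{long} if its length is at least $\ell/4$, and \emph{short} otherwise. Since $r-1\ge\ell/4$, after a short move some trapped particle satisfies $\dist(z_i,F)\ge t-2$.

\smallskip
\emph{Step 4: Rounds.}
A \emph{round} is a sequence of moves that ends with its first long move. Its first cut is chosen in $[T-5N\ell,T]$. After a short move with cut $t$, the next cut is chosen in $[t-5N\ell,t]$.

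With this choice, the particles that were free before a short move remain free, and the particle with $\dist(z_i,F)\ge t-2$ becomes free. A move without trapped particles is long. Thus a round has at most $N+1$ moves, and all its cuts are at least $T-5N(N+1)\ell\ge2\ell$. If the total length of a round is $\sigma$, then $\sigma\ge\ell/4$, and the product of its factors in \eqref{move} is at most
\[
e^{2(N+1)D-m\sigma}\le e^{-m'\sigma}.
\]

Start at $\ba$, and perform rounds until a point $\x$ and a cut $t$ with $\bb\in\La(\x,t)$ are reached. If this never happens, then $\Psi(\ba)=0$, since $m'>0$. Otherwise let $\Sigma$ be the total length of all the moves. The last, incomplete round has at most $N$ moves, so
\[
\Psi(\ba)\le e^{(2N+1)D-m'\Sigma}.
\]

Follow one particle from $a_i$ to $b_i$. In each move it is either displaced by at most the length of the move, or it stays in one of the sets $Q^T$. The final jump from $x_i$ to $b_i$ is either at most $\ell$, or again takes place in one $Q^T$. Projecting on a coordinate axis, we obtain
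\[
\norm{\ba-\bb}\le\Sigma+\ell+\sum_{Q\in\cF}\size Q^T\le\Sigma+\ell+w(\cF).
\]
Since $m'\le1$ and $(2N+1)D\le\ell$, \eqref{weight} gives $\Psi(\ba)\le e^{D'-m'\norm{\ba-\bb}}$.
\end{proof}

\subsection{The first multiscale analysis}

In this analysis the number of particles grows with the scale.

\begin{proposition}\label{first}
Let $\ell_0$ be large and $E_*=\ell_0^{-1/4}$. Then for all $L\ge\ell_0^2$ we have
\[
\cP(\lfloor L^{1/32}\rfloor,L,\tfrac{m_*}2,L^{3/4},L^{1/8}).
\]
\end{proposition}

\begin{proof}
Let $\ell\ge\ell_0$ and $m\in[m_*/2,m_*]$. We apply Proposition~\ref{step} with
\[
L=\ell^2,\quad N=\lfloor\ell^{1/16}\rfloor,\quad D=\ell^{3/4},\quad p=\ell^{1/8},\quad J=\lceil2\ell^{1/4}\rceil .
\]
We take $n=0$ if $\ell<\ell_0^2$, and $n=\lfloor\ell^{1/32}\rfloor$ otherwise.

Since $m_*=\ell_0^{-1/8}/\sqrt2$ and $ND/\ell\le\ell^{-3/16}$, both \eqref{hyp1} and $D\ge D_*$ hold for $\ell_0$ large. In both cases $(n+1)/E_*\ge\ell^{1/32}$, which gives \eqref{hyp2}. Furthermore
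\[
D'\le150\,\ell^{23/16}\le L^{3/4},\qquad e^{-J}+e^{-\alpha D/2}\le e^{-L^{1/8}} .
\]
Thus $\cP(n,\ell,m,\ell^{3/4},\ell^{1/8})$ implies $\cP(\lfloor L^{1/32}\rfloor,L,m-16\ell^{-3/16},L^{3/4},L^{1/8})$.

Every $L\ge\ell_0^2$ is reached by repeated squaring from a scale in $[\ell_0,\ell_0^2)$. At that scale the hypothesis holds vacuously with $m=m_*$. The total loss of mass is at most $32\ell_0^{-3/16}\le m_*/2$.
\end{proof}

\textbf{For short range interactions, $\ell_0$ and $E_*$ are now fixed.}

\subsection{The second multiscale analysis}

As in \cite{GK}, we improve the probability estimate without changing the interval.

\begin{proof}[Proof of Theorem~\ref{thmMSA}]
Given $\zeta\in(0,1)$, choose $\sigma\in(0,\frac1{32}]$ small and $K\in\N$ large so that
\[
\tfrac18+K(\tfrac12-7\sigma)\ge\zeta(1+\tfrac K2).
\]
Write $L=\lambda^{1+K/2}$, with $\lambda$ large. Set $N=\lfloor\lambda^\sigma\rfloor$, $J=\lceil\lambda^{1/2-6\sigma}\rceil$, and
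\[
L_j=\lambda^{1+j/2},\quad D_j=L_j\lambda^{-2\sigma},\quad p_j=\lambda^{\frac18+j(\frac12-7\sigma)},\quad m_j=\tfrac{m_*}2-16j\lambda^{-\sigma}.
\]
Proposition~\ref{first} gives $\cP(N,L_0,m_0,D_0,p_0)$. For $\lambda$ large and $0\le j<K$, Proposition~\ref{step} applies with $n=N$ to the scales $L_j$ and $L_{j+1}$, and
\[
50JN^3L_j\le D_{j+1},\qquad e^{-Jp_j/2}+e^{-\alpha D_j/2}\le e^{-p_{j+1}} .
\]
After $K$ steps we obtain $\cP(N,L,m_K,D_K,p_K)$, with $p_K\ge L^\zeta$. This proves the theorem with $m=m_*/4$ and $\eps=\sigma/(1+K/2)$.
\end{proof}

\subsection{The third multiscale analysis}\label{secexp}

We prove Theorem~\ref{thmEXP} by induction on $N$. The energy interval does not shrink, because Theorem~\ref{thmMSA} supplies the initial estimate for every $N$.

\textbf{In this subsection we fix $N$ and assume Theorem~\ref{thmEXP} for fewer particles. Constants may depend on $N$. All estimates are uniform in $E\le E_*$, in the admissible field, and in the positions.}

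Let $r$ be large and $s=\alpha/4$. A \emph{resolvent at scale $r$} is the resolvent at energy $E$ of one of the following:
\begin{itemize}
\item a box of radius at most $r$, possibly decoupled;
\item the operator on $\R^{Nd}$, for an admissible field with at most $Cr^d$ active sites.
\end{itemize}
By Theorem~\ref{Weg1}, such a resolvent satisfies
\begin{equation}\label{moment}
\E\norm{R}^{2s}\le r^C .
\end{equation}
We call a random variable $X\ge0$ \emph{negligible} if $\P\{X>e^{-cr}\}\le e^{-cr}$ for some $c>0$ and all large $r$. This property is preserved by sums of $r^C$ terms, and by multiplication by $r^C$ or by the norm of a resolvent at scale $r$.

For $k\in\Z^d$, let $P_t(k)$ and $I_k$ be the characteristic functions of the sets
\[
\{\x:\max_i\norm{x_i-k}\le t\}\quad\text{and}\quad\{\x:\min_i\norm{x_i-k}\le\delta_++1\}.
\]
Note that $\theta_k\le NI_k$.

\begin{lemma}\label{negl}
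Let $R$ be the resolvent at scale $r$ of an operator that is not decoupled. Fix $\delta\in(0,1)$ and $0<a<b$.
\begin{enumerate}[(i)]
\item Suppose the domain is $B_r(\x)$ or $\R^{Nd}$, $\diam\x\ge\delta r$, and $\dist(\x,Y)\ge\delta r$. Then $\norm{\chi_\x R\one_Y}$ is negligible.
\item Suppose the domain is $\R^{Nd}$, and $\omega_j\ge M$ whenever $\norm{j-k}\ge ar$. Then $\norm{P_{ar}(k)R(1-P_{br}(k))}$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The configuration $\x$ is $4\rho$-split, where $\rho=\lfloor\delta r/(4N)\rfloor$. By Lemma~\ref{PI} and the induction hypothesis, $G^\circ_{\x,\rho}(E)$ is negligible. The deleted interaction is exponentially small, so $G_{\x,\rho}(E)$ is negligible by the resolvent identity. Lemma~\ref{GRI} gives $\norm{\chi_\x R\one_Y}\le r^CG_{\x,\rho}(E)\norm{R}$.

(ii) For each $i$ let $V_i=M\sum_{\norm{j-k}<ar}u(x_i-j)$. Then $H+V_i\ge e_0$, and
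\[
R=(1+RV_i)(H+V_i-E)^{-1}.
\]
Both $P_{ar}(k)$ and $V_i$ are supported in $\{\norm{x_i-k}\le ar+\delta_+\}$. Lemma~\ref{CT} therefore gives
\[
\norm{P_{ar}(k)R\one_{\{\norm{x_i-k}>br\}}}\le Ce^{-cr}(1+\norm{R}).
\]
Now sum over $i$.
\end{proof}

Define
\[
f(r)=\sup\E\norm{P_{r/10}(k)I_kRI_l}^s .
\]
Here $R$ is the resolvent on $\R^{Nd}$. The supremum is over $E\le E_*$, over $k,l\in\Z^d$ with $\norm{k-l}=r$, and over admissible fields whose active sites lie within distance $3r$ of $k$.

\begin{lemma}\label{rescale}
There are $b\ge1$ and $c>0$ such that, for large $r$,
\[
f(r)\le r^b\max f(r_1)f(r_2)+e^{-cr},
\]
where the maximum is over integers $r_1,r_2\in[r/3,2r/3]$ with $r_1+r_2\ge r$.
\end{lemma}

\begin{proof}
Let $X=\norm{P_{r/10}(k)I_kRI_l}$, $\Gamma_k=P_{r/30}(k)I_k$ and $\Gamma_l=P_{r/30}(l)I_l$. By Lemma~\ref{negl}(ii), replacing $I_l$ by $P_{5r}(k)I_l$ produces a negligible error. Each of the functions $P_{r/10}(k)I_k-\Gamma_k$ and $P_{5r}(k)I_l-\Gamma_l$ is supported in at most $r^C$ cells. The centers of these cells have diameter at least $r/40$, and are at distance at least $r/2$ from the support of the cutoff on the other side of $R$. By Lemma~\ref{negl}(i), $X$ is thus bounded by $\norm{\Gamma_kR\Gamma_l}$ plus a negligible term.

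Let $\omega'$ be an i.i.d.\ field with distribution $\mu$, independent of $\omega$. Define an admissible field $\omega^1$, with resolvent $R_1$, by
\[
\omega^1_j=\begin{cases}\omega_j&\text{if }\norm{j-k}<r/2,\\ M+\omega'_j&\text{if $j$ is active for $\omega$ and }r/2\le\norm{j-k}\le r,\\ M&\text{otherwise.}\end{cases}
\]
Then
\[
R=R_1+\sum_j(\omega^1_j-\omega_j)R_1\theta_jR,
\]
where $j$ runs over the active sites of $\omega$ with $\norm{j-k}\ge r/2$. Place this identity between $\Gamma_k$ and $\Gamma_l$. By Lemma~\ref{negl}(ii), the first term and the terms with $\norm{j-k}>2r/3$ are negligible.

Fix one of the remaining sites $j$; it is active for $\omega^1$. Let $\omega^2_i=\omega_i$ if $\norm{i-l}<r/2$ and $i\ne j$, and let $\omega^2_i=M$ otherwise. With $R_2$ the corresponding resolvent,
\[
R=R_2+\sum_{j'}(\omega^2_{j'}-\omega_{j'})R\,\theta_{j'}R_2,
\]
where $j'$ runs over the active sites of $\omega$ with $j'=j$ or $\norm{j'-l}\ge r/2$. Given $j'$, let $\widetilde R_1$ be the resolvent obtained from $R_1$ by setting $\omega^1_j=\omega^1_{j'}=M$. Then
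\[
R_1=\widetilde R_1+\sum_a(M-\omega^1_a)\widetilde R_1\theta_aR_1,
\]
where $a$ runs over the sites in $\{j,j'\}$ that are active for $\omega^1$.

Up to a negligible term, $X$ is therefore bounded by a constant times a sum of at most $r^C$ products of the following two forms:
\begin{gather}
\norm{\Gamma_kR_1I_j}\,\norm{I_jR_2\Gamma_l},\label{termA}\\
\norm{\Gamma_k\widetilde R_1I_a}\,\bigl(1+\norm{\theta_a^{1/2}R_1\theta_j^{1/2}}\bigr)\,\norm{\theta_j^{1/2}R\,\theta_{j'}^{1/2}}\,\norm{I_{j'}R_2\Gamma_l}.\label{termB}
\end{gather}
In \eqref{termA} put $a=j'=j$. In both cases let $r_1=\norm{a-k}$ and $r_2=\norm{j'-l}$. Then $r_1+r_2\ge r$: if $a=j'$ this is the triangle inequality, and otherwise $r_1,r_2\ge r/2$. If $r_1$ or $r_2$ exceeds $2r/3$, the product is negligible by Lemma~\ref{negl}(ii). So we may assume $r_1,r_2\in[r/3,2r/3]$.

The two outer factors in \eqref{termB} do not depend on $\omega$ or $\omega'$ at the sites $j,j'$. Average over these variables first. By the Cauchy--Schwarz inequality and Theorem~\ref{Weg1}(ii), the $s$-th power of the product of the two inner factors has average at most $r^C$.

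In both \eqref{termA} and \eqref{termB} the outer factors are independent of each other. Their $s$-th moments are at most $f(r_1)$ and $f(r_2)$, because $r/30\le r_i/10$ and $r\le3r_i$.

Finally, if $Z$ is the sum of the negligible terms, then $\E\min\{X,Z\}^s\le e^{-cr}$. This follows from $X\le\norm{R}$, \eqref{moment} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEXP}]
Apply Theorem~\ref{thmMSA}, with $\zeta=\frac12$, to the boxes $B_{\lfloor r/2\rfloor}(\x)$ with $\chi_\x P_{r/10}(k)\ne0$. By Lemma~\ref{GRI}, we have $\norm{P_{r/10}(k)RI_l}\le e^{-cr}\norm{R}$ outside an event of probability $r^Ce^{-\sqrt r}$. Together with \eqref{moment}, this gives $f(r)\le e^{-r^{1/3}}$ for large $r$.

Let $b,c$ be as in Lemma~\ref{rescale}. For $\rho$ large and then $c'\in(0,c/2]$ small, the bound
\begin{equation}\label{fexp}
f(r)\le(18r)^{-b}e^{-c'r}
\end{equation}
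holds for $\rho\le r\le3\rho$. It extends by induction to all $r\ge\rho$, since for $r>3\rho$ Lemma~\ref{rescale} gives $f(r)\le(36r)^{-b}e^{-c'r}+e^{-cr}$.

It remains to show that $G_{\x,r}(E)$ is negligible. If $\diam\x\ge r/20$, this is Lemma~\ref{negl}(i). Otherwise set $\omega_j=M$ for $j\notin S(B_r(\x))$, which does not change $H_{B_r(\x)}$. Let $R$ be the resulting resolvent on $\R^{Nd}$. Lemma~\ref{GRI}, with $\La=B_{r-1}(\x)$ and $\Omega'=\R^{Nd}$, gives
\[
G_{\x,r}(E)\le r^C\norm{R_{B_r(\x)}(E)}\max_{\norm{\y-\x}=r-1}\norm{\chi_\x R\chi_\y}.
\]
Given $\y$, take $k=x_1$ and $l=y_i$, where $\norm{y_i-x_i}=r-1$. Then $r'=\norm{k-l}\ge9r/10$, the active sites lie within $3r'$ of $k$, and $\chi_\x\le P_{r'/10}(k)I_k$, $\chi_\y\le I_l$. By \eqref{fexp} and Markov's inequality, $\norm{\chi_\x R\chi_\y}$ is negligible.
\end{proof}

\subsection{The multiscale analysis for power decay}

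\textbf{In this subsection the interaction has power decay, $E\le e_0/4$, scales are integers, and constants may depend on $N$.}

The interaction between two groups at distance $L$ is now only bounded by $CL^{-\kappa}$. We treat it as a perturbation on boxes whose size is a small power of $L$. The boxes where this fails cannot be excluded, but they are sparse.

We call $\z\in\Z^{Nd}$ \emph{$\ell$-bad} if $G_{\z,\ell}(E)>e^{-1}(2\ell+1)^{-C_0N}$. If $\z$ is not $\ell$-bad and $(H-E)\psi$ vanishes on $B_\ell(\z)$, Lemma~\ref{GRI} gives
\begin{equation}\label{contract}
\norm{\chi_\z\psi}\le e^{-1}\max_{\norm{\z'-\z}\le\ell}\norm{\chi_{\z'}\psi}.
\end{equation}

\begin{lemma}\label{sparse}
Let $\ell$ be large and $\x\in\Z^{Nd}$. Suppose each lattice point $\z\in B_{\ell^5}(\x)$ is assigned an event $\cA(\z)$, determined by the variables in $S(B_\ell(\z))$. Assume that for each $i$ its probability, conditioned on the variables at distance greater than $5N\ell$ from $z_i$, is at most $\ell^{-6Nd}$. Let $q$ be the probability that some such $\z$ is $\ell$-bad although $\cA(\z)$ does not occur. Then for all $L\ge\ell^5$,
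\[
\P\{G_{\x,L}(E)>e^{-\ell}\}\le q+L^Ce^{-\alpha\ell}.
\]
\end{lemma}

\begin{proof}
Call a sequence of lattice points of $B_{\ell^5}(\x)$ a \emph{chain} if each of them has a particle at distance greater than $7N\ell$ from all particles of its predecessors. By successive conditioning, the probability that $\cA$ occurs at all points of some chain of length $\ell$ is at most
\[
\bigl((2\ell^5+1)^{Nd}\ell^{-6Nd}\bigr)^\ell\le e^{-\ell}.
\]
Exclude this event and the event of probability $q$. By Theorem~\ref{Weg1}(i), at a further cost $L^Ce^{-\alpha\ell}$ we may assume $\norm{R_{B_\rho(\x)}(E)}\le e^\ell$ for all $\rho\le L$.

Take a maximal chain of $\ell$-bad points, and let $Y\subset\Z^d$ be the set of positions of their particles. Then $\abs{Y}\le N\ell$, and every particle of every $\ell$-bad $\z\in B_{\ell^5}(\x)$ is within $7N\ell$ of $Y$. For such $\z$, the distance $\norm{\z-\x}$ is within $7N\ell$ of one of the at most $N^2\ell$ numbers $\norm{k-x_i}$, $k\in Y$. Hence there is an integer $\rho\in[\ell^4,\ell^5/2]$ such that the shell $\rho-\ell^3\le\norm{\z-\x}\le\rho+\ell^3$ contains no $\ell$-bad point.

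Let $\psi=R_{B_L(\x)}(E)\chi_\y g$, with $\norm{\y-\x}=L$ and $\norm{g}=1$. Lemma~\ref{GRI} on $B_\rho(\x)$ gives $\norm{\chi_\x\psi}\le e^{2\ell}\norm{\chi_\z\psi}$ for some $\z$ with $\norm{\z-\x}\in\{\rho-1,\rho\}$. Starting from $\z$, we can apply \eqref{contract} $4\ell$ times without leaving the shell. Therefore $\norm{\chi_\x\psi}\le e^{2\ell}e^{-4\ell}\norm{\psi}\le e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPOW}]
We use induction on $N$. For all smaller numbers of particles, assume the estimate holds for $E\le E'$ with some common $\beta=\zeta\in(0,1)$, where $0<E'\le e_0/4$. For $N=1$ there is nothing to assume, and there are no split configurations.

\smallskip
\emph{Split configurations.}
Let $\x$ be $4L$-split, with $L$ large. Let $\ell=\lfloor L^\eps\rfloor$, where $\eps>0$ is small depending on $N$. For $\z\in B_{\ell^5}(\x)$, decouple $B_\ell(\z)$ according to the two groups of $\x$. The deleted interaction is at most $N^2L^{-\kappa}$. Let
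\[
\cA(\z)=\{\norm{R^\circ_{B_\ell(\z)}(E)}\ge L^{\kappa/4}\}.
\]
By Theorem~\ref{Weg1}(i), the conditional probabilities in Lemma~\ref{sparse} are at most $C\ell^{(N+1)d}L^{-\alpha\kappa/4}\le\ell^{-6Nd}$.

If $\cA(\z)$ does not occur, then $G_{\z,\ell}(E)\le G^\circ_{\z,\ell}(E)+2N^2L^{-\kappa/2}$. For $\eps$ small, $\z$ can then be $\ell$-bad only if $G^\circ_{\z,\ell}(E)>e^{-\ell^\zeta}$. So $q\le\ell^Ce^{-\ell^\zeta}$, by Lemma~\ref{PI}. Lemma~\ref{sparse} now provides $\zeta'\in(0,1)$ such that, for large $L$ and all $E\le E'$,
\begin{equation}\label{splitbad}
\P\{\x\text{ is }L\text{-bad}\}\le e^{-L^{\zeta'}}\quad\text{if }\x\text{ is }4L\text{-split}.
\end{equation}

\emph{General configurations.}
Let $L$ be large, $\ell=\lfloor L^{1/5}\rfloor$ and $E\le E'$. Suppose that
\begin{equation}\label{polybad}
\P\{\z\text{ is }\ell\text{-bad}\}\le\ell^{-6Nd}\quad\text{for all }\z\in\Z^{Nd}.
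\end{equation}
Let $\cA(\z)$ be empty if $\z$ is $4\ell$-split, and the event that $\z$ is $\ell$-bad otherwise. In the second case $S(B_\ell(\z))$ lies within $5N\ell$ of each $z_i$. Lemma~\ref{sparse} and \eqref{splitbad} give
\begin{equation}\label{genbad}
\P\{G_{\x,L}(E)>e^{-\ell}\}\le L^Ce^{-\ell^{\zeta'}}\quad\text{for all }\x\in\Z^{Nd}.
\end{equation}
This implies \eqref{polybad} at scale $L$. So \eqref{genbad} holds for all large $L$, provided \eqref{polybad} holds for $\ell_1\le\ell\le\ell_1^5$ with some large $\ell_1$.

Take $E_N=1/\ell_1\le E'$. By Lemma~\ref{Lif}, $H_{B_\ell(\z)}\ge2E_N$ outside an event of probability $C\ell^de^{-c\sqrt{\ell_1}}$. In that case Lemma~\ref{CT} gives $G_{\z,\ell}(E)\le C\ell_1e^{-\sqrt{\ell_1/2}}$ for all $E\le E_N$ and $\ell\ge\ell_1$. This proves \eqref{polybad} in the required range if $\ell_1$ is large.

\smallskip
\emph{The exponent $\beta$.}
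Given $\beta\in(0,1)$ and a large $r$, let $\ell=\lfloor r^{(1-\beta)/2}\rfloor$. By \eqref{genbad} and Theorem~\ref{Weg1}(i), there is $\zeta''>0$ such that, outside an event of probability $e^{-r^{\zeta''}}$, no point of $B_r(\x)$ is $\ell$-bad and $\norm{R_{B_r(\x)}(E)}\le e^\ell$. Applying \eqref{contract} $\lfloor r/(2\ell)\rfloor$ times gives $G_{\x,r}(E)\le e^{\ell-\lfloor r/(2\ell)\rfloor}\le e^{-r^\beta}$.
\end{proof}

\section{From the multiscale analysis to localization}\label{secloc}

The field is now the one in Definition~\ref{model}. Let $E_0$ stand for $E_*$ or $E_N$. We decrease it if necessary so that $E_0\le e_1/2$; recall that $e_1$ does not depend on $N$.

The passage from fixed energy to an energy interval follows the idea of Elgart, Tautenhahn and Veseli\'c \cite{ETV}; see also \cite{C1}. We use polynomial interpolation so that the decay rate is not limited by the probability estimate.

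\begin{proposition}\label{twobox}
Let $r\in\N$, $L=2r+1$, and $\x,\y\in\Z^{Nd}$ with $d_S(\x,\y)>L+\delta_+$. Let $k\in\N$ and $0<p\le k\le L$. Suppose that
\[
\P\{G_{\z,r}(E)>e^{-2k}\}\le e^{-p}\quad\text{for }\z\in\{\x,\y\}\text{ and all }E\le E_0.
\]
Then there is an event $\cG(\x,\y)$, of probability at least $1-L^{CN}e^{-\alpha p/2}$, on which
\[
\min\{G_{\x,r}(E),G_{\y,r}(E)\}\le2e^{-k/2}\quad\text{for all }E\in[0,E_0].
\]
\end{proposition}

\begin{proof}
Let $h=e^{-p/2}$. We may assume $8kh\le e_1$, since otherwise the statement is trivial. Let $\cG(\x,\y)$ be the event that:
\begin{itemize}
\item $G_{\x,r}$ and $G_{\y,r}$ are at most $e^{-2k}$ at all points of $h\Z\cap[-1,E_0]$;
\item the spectra of the two boxes in $[0,e_1]$ are more than $8kh$ apart.
\end{itemize}
The probability estimate follows from a union bound and Theorem~\ref{Weg2}.

On this event, each $E\in[0,E_0]$ is at distance at least $4kh$ from the spectrum of one of the two boxes. Say it is $B_r(\x)$, with resolvent $R$. Choose $t_0\in h\Z$ with $t_0\le E<t_0+h$, and let $t_j=t_0-jh$ for $0\le j<k$. With $l_j$ the Lagrange polynomials of these nodes,
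\[
R(E)=\sum_{j=0}^{k-1}l_j(E)R(t_j)+R(E)\prod_{j=0}^{k-1}(E-t_j)R(t_j).
\]
Since $\abs{E-t_j}\le(j+1)h$, we have $\abs{l_j(E)}\le\binom{k}{j+1}$ and $\norm{(E-t_j)R(t_j)}\le\frac13$. Hence $G_{\x,r}(E)\le2^ke^{-2k}+3^{-k}h^{-1}\le2e^{-k/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmSR} and \ref{thmLR}]
Given $\x,\y\in\Z^{Nd}$, set $\varrho=d_S(\x,\y)$, $r=\lfloor\varrho/4\rfloor$ and $L=2r+1$. Let $\phi,\psi$ be eigenfunctions with a common eigenvalue in $[0,E_0]$, either of $H^{(N)}$ or of its restriction to a box containing $B_r(\x)\cup B_r(\y)$. Proposition~\ref{twobox} and Lemma~\ref{GRI} give an event $\cG(\x,\y)$, of probability at least $1-e^{-b(\varrho)}$, on which all such $\phi,\psi$ satisfy
\begin{equation}\label{key}
\norm{\chi_\x\phi}\norm{\chi_\y\psi}\le e^{-a(\varrho)}\norm{\one_{B_r(\x)}\phi}\norm{\one_{B_r(\y)}\psi}.
\end{equation}
The following choices of $a$ and $b$ are available.
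\begin{enumerate}[(A)]
\item Short range: $a=m\varrho/40$ and $b=2\varrho^\zeta$, for any $\zeta\in(0,1)$ and $\varrho\ge(2N)^{A_\zeta}$. Here we use Theorem~\ref{thmMSA} with an exponent $\zeta'\in(\zeta,1)$, and take $k=\lfloor mr/4\rfloor$ and $p=L^{\zeta'}$. We choose $A_\zeta$ so large that $L$ is large and $N\le L^{\min\{\eps,\zeta/2\}}$. This absorbs all factors $L^{CN}$.
\item Short range: $a=b=c\varrho$ for large $\varrho$, with $c$ depending on $N$, by Theorem~\ref{thmEXP}.
\item Power decay: $a=2\varrho^\beta$ and $b=\varrho^\zeta$ for large $\varrho$, where $\beta\in(0,1)$ is arbitrary and $\zeta=\zeta(N,\beta)\in(0,\beta]$. Here we use Theorem~\ref{thmPOW} with an exponent in $(\beta,1)$.
\end{enumerate}

\emph{Dynamical localization.}
Let $\Omega$ be a large box, and let $\psi_j$ be orthonormal eigenfunctions of $H_\Omega$ spanning its spectral subspace for $[0,E_0]$. The kernel of $e^{-H_\Omega}$ is at most $(4\pi)^{-Nd/2}$. Hence $\sum_j\norm{\one_B\psi_j}^2\le\abs{B}$ for every box $B$. By \eqref{key} and the Cauchy--Schwarz inequality, on $\cG(\x,\y)$ we have
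\[
\norm{\chi_\x g(H_\Omega)\chi_\y}\le\sum_j\norm{\chi_\x\psi_j}\norm{\chi_\y\psi_j}\le L^{Nd}e^{-a(\varrho)}
\]
for all $g\in C_c((-\infty,E_0))$ with $\abs{g}\le1$. By strong resolvent convergence as $\Omega\uparrow\R^{Nd}$, the same bound holds for $H^{(N)}$. Such $g$ suffice to compute the total variation of a complex measure on $(-\infty,E_0)$, so the bound holds for $Q_N(\x,\y;E_0)$. Since $Q_N\le1$, we conclude that
\[
\E\,Q_N(\x,\y;E_0)\le L^{Nd}e^{-a(\varrho)}+e^{-b(\varrho)}.
\]
This gives Theorem~\ref{thmSR}(iii) from (A), Theorem~\ref{thmSR}(ii) from (B), and its analogue in Theorem~\ref{thmLR} from (C).

\smallskip
\emph{Pure point spectrum.}
For fixed $\x$, there are at most $N!(2\varrho+1)^{Nd}$ points $\y$ with $d_S(\x,\y)\le\varrho$. So almost surely $\sum_\y Q_N(\y,\x;E_0)<\infty$ for all $\x$. By the RAGE theorem, the range of $\one_{[0,E_0)}(H^{(N)})\chi_\x$ lies in the pure point subspace. These ranges span a dense subspace of the spectral subspace of $[0,E_0)$.

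\smallskip
\emph{Decay and multiplicity.}
Use (A) or (C). By the Borel--Cantelli lemma, almost surely, for each $\x$ the event $\cG(\x,\y)$ occurs for all but finitely many $\y$. Given an eigenvalue $E<E_0$, fix an eigenfunction $\phi$ and a point $\x$ with $\chi_\x\phi\ne0$. Since $\abs{\varrho-\norm{\y}}\le\norm{\x}$, \eqref{key} gives
\[
\norm{\chi_\y\psi}\le C_{\omega,N,E}\norm{T_N^{-1}\psi}\,e^{-a(\norm{\y})/2}
\]
for all $\y$ and all $\psi$ in the eigenspace. This is the stated decay, with $\gamma=m/80$ in case (A). The unit ball of the eigenspace is bounded in $H^1$ and decays uniformly, so it is compact. Hence the eigenspace has finite dimension.

\smallskip
\emph{Eigenfunction correlations.}
Use (B) or (C), so that $a\ge b$. Let $K=2Nd+2$. The sum of $e^{-b(\varrho)}$ over all pairs $\x,\y$ with $b(\varrho)\ge K\log(2+\norm{\x})$ is finite. So almost surely \eqref{key} holds for all but finitely many of these pairs. All other pairs satisfy $e^{b(\varrho)/K}\le2+\norm{\x}$. It follows that for all $\x,\y$,
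\[
\norm{\chi_\x\phi}\norm{\chi_\y\psi}\le C_{\omega,N}\scal{\x}e^{-b(\varrho)/K}\norm{\one_{B_r(\x)}\phi}\norm{\one_{B_r(\y)}\psi}.
\]
Both boxes lie within distance $\norm{\x}+2\varrho+1$ of the origin. Part (i)(c) follows after decreasing $c_N$, respectively $\zeta_N$.
\end{proof}

\appendix

\section{Low energy eigenfunctions average periodic potentials}\label{app}

For an $n$-particle state of energy $\lambda$, the Poincar\'e inequality bounds the left side of \eqref{average} below by $C\sqrt{n\lambda}$. This would force $e_1$ in Theorem~\ref{Weg2} to depend on $n$. For eigenfunctions the dependence on $n$ can be removed.

\begin{theorem}\label{thmAV}
There is $C_*=C_*(d,u)$ with the following property. Let $\La$ be an $n$-particle rectangle, and let $H_\La\psi=\lambda\psi$ with $\norm{\psi}=1$ and $\lambda\le1$. Then
\begin{equation}\label{average}
\sum_{i=1}^n\bigl|\scal{\psi,W(x_i)\psi}-\bar u\bigr|\le C_*\lambda .
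\end{equation}
\end{theorem}

\begin{proof}
We write $\scal{A}$ for the value of the quadratic form of $A$ at $\psi$. Let $H=H_\La=-\Delta+V$, where $V$ is the total potential. Let $V_i$ be the sum of the terms in $V$ that involve particle $i$. Then $0\le V_i\le V$ and $\sum_iV_i\le2V$. Set
\[
H_i=-\Delta+(V-V_i),\qquad H_i-\lambda=-\Delta_i+K_i .
\]
The operator $K_i$ acts only on the particles other than $i$. Let $q(t)=\min\{t^2,\abs{t}\}$. We first prove that
\begin{equation}\label{qbound}
\sum_i\scal{q(K_i)}\le52\lambda .
\end{equation}

If $0\le v_i\le v$ and $\sum_iv_i\le2v$, convexity gives $\sum_i(e^{v_i}-1)\le2(e^v-1)$. Equivalently,
\[
\sum_i\bigl(e^{-(v-v_i)}-e^{-v}\bigr)\le2(1-e^{-v}).
\]
Suppose $\widetilde U$ is bounded, and apply this inequality along each path in the Feynman--Kac formula. It shows that the kernels of $e^{-H_i}-e^{-H}$ are nonnegative, and that their sum is at most the kernel of $2(e^{\Delta}-e^{-H})$. Hence, for every unit vector $\phi$,
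\[
\sum_i\scal{\phi,(e^{-H_i}-e^{-H})\phi}\le2\scal{\abs{\phi},(e^\Delta-e^{-H})\abs{\phi}}\le2\bigl(1-\scal{\phi,e^{-H}\phi}\bigr).
\]
This extends to unbounded $\widetilde U$ by monotone convergence of forms. Taking $\phi=\psi$ and multiplying by $e^\lambda$, we get
\[
\sum_i\scal{e^{-(H_i-\lambda)}-1}\le2(e^\lambda-1)\le4\lambda .
\]
Now $\scal{H_i-\lambda}=-\scal{V_i}\le0$, and $q(t)\le3(e^{-t}-1+t)$ for all real $t$. Therefore $\sum_i\scal{q(H_i-\lambda)}\le12\lambda$. The operators $H_i$ and $\Delta_i$ commute, $q(t+t')\le4q(t)+4q(t')$, and $\sum_i\scal{q(\Delta_i)}\le\scal{-\Delta}\le\lambda$. This gives \eqref{qbound}.

Let $\varphi$ be the periodic solution with mean zero of $\Delta\varphi=W-\bar u$ on $\R^d$. By elliptic regularity $\varphi\in C^1$, and $\varphi=\operatorname{div}\Phi$ for a periodic $C^1$ vector field $\Phi$. Test the equation $(-\Delta_i+V_i+K_i)\psi=0$ against $\varphi(x_i)\psi$, take real parts, and integrate by parts. The result is
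\begin{equation}\label{virial}
\tfrac12\scal{W(x_i)-\bar u}=\int\varphi(x_i)\bigl(\abs{\nabla_i\psi}^2+V_i\abs{\psi}^2\bigr)+\scal{\varphi(x_i)K_i}.
\end{equation}
The absolute values of the integrals add up to at most $2\norm{\varphi}_\infty\lambda$.

Write $K_i=K_i'+K_i''$, where $K_i'=K_i\one_{[-1,1]}(K_i)$. Both parts commute with $\varphi(x_i)$ and with $\nabla_i$. Thus $\abs{\scal{\varphi(x_i)K_i''}}\le\norm{\varphi}_\infty\scal{q(K_i)}$. Another integration by parts gives
\[
\abs{\scal{\varphi(x_i)K_i'}}=2\bigl|\operatorname{Re}\scal{\Phi(x_i)\cdot\nabla_i\psi,K_i'\psi}\bigr|\le\norm{\Phi}_\infty\bigl(\norm{\nabla_i\psi}^2+\scal{q(K_i)}\bigr).
\]
Insert these bounds in \eqref{virial}, sum over $i$, and use \eqref{qbound} to obtain \eqref{average}.
\end{proof}

\end{document}
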